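\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
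\numberwithin{equation}{section}

\begin{document}

\title[Bound states on asymptotically planar surfaces]{Bound states of generalized interactions supported on asymptotically planar surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Laplacian in $\R^3$ with an attractive singular interaction, given by constants $\alpha,\beta\ge0$ and $\gamma\in\C$, on an asymptotically planar surface. We determine the essential spectrum and prove that every such surface other than a plane produces an eigenvalue below it if and only if $\Real\gamma=0$. In particular, attractive $\delta$- and $\delta'$-interactions of any strength bind on all these surfaces, which solves a problem posed by Exner. We also give a geometric criterion for the discrete spectrum to be infinite. The proof uses zero modes of a Dirac operator whose mass changes sign across the surface.
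\end{abstract}

\maketitle

\section{Introduction}

A quantum particle attracted to an unbounded curve or surface can be trapped by the shape of that set alone. In two dimensions the effect is well understood: Exner and Ichinose~\cite{EI01} showed that an attractive $\delta$-interaction of any strength on a bent, asymptotically straight curve has an eigenvalue below the essential spectrum.

For surfaces in $\R^3$ only partial answers have been obtained. Bound states are known to exist for sufficiently strong coupling~\cite{EK03} and for sufficiently small local deformations of a plane~\cite{EKL18}. There are infinitely many of them for cones~\cite{BEL14b,OP18} and for a class of surfaces with a rotationally symmetric end of positive total curvature~\cite{KK}. The question of what happens for a given surface and a given coupling was posed in~\cite[Problem~7.5]{E08}. It is stated as open in~\cite{EKL18} even for graphs of compactly supported functions, and the recent paper~\cite{HLV26} still records the absence of a general result.

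The $\delta$-interaction belongs to a four-parameter family of local interactions, described by $\alpha,\beta\in\R$ and $\gamma\in\C$, which Exner and Rohleder~\cite{ER16} studied on Lipschitz hypersurfaces. For asymptotically planar surfaces and $\alpha,\beta\ge0$ they proved that the corresponding operator $-\Delta_\cA$ satisfies $\sigma_{\rm ess}(-\Delta_\cA)\subset[m_\cA,\infty)$, where $m_\cA$ is the threshold of the planar problem~\cite[Theorem~3.9]{ER16}. Extending an idea of~\cite{BEL14a}, they also compared three subfamilies with $\delta$-interactions~\cite[Theorems~4.2--4.4]{ER16}. Such a comparison yields eigenvalues only on surfaces for which the $\delta$-problem has been solved, and it was applied there to circular cones.

In this paper we settle the existence question under the geometric hypotheses of~\cite{ER16}, allowing in addition arbitrary topology in a bounded region. For constants $\alpha,\beta\ge0$, not both zero, and $\gamma\in i\R$ we prove that
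\[
 \min\sigma(-\Delta_\cA)<m_\cA=\min\sigma_{\rm ess}(-\Delta_\cA)\qquad\text{unless the surface is a plane.}
\]
No symmetry, smallness or integrability of the curvature is assumed, and the coupling need not be strong. The condition on $\gamma$ is sharp. If $\Real\gamma\neq0$, the inequality holds for at least one of the two orientations of the surface, and it can fail for the other one.

Instead of writing down a trial function we argue by contradiction, in the manner of Witten's proof of the positive energy theorem~\cite{W81}. The quadratic form of the $\delta$-interaction is dominated by the square of a domain wall Dirac operator of the type introduced by Jackiw and Rebbi~\cite{JR76}; see~\cite{AF22} for curved walls and~\cite{HOP18,MOP20} for related formulas for squares of Dirac operators. If a nonplanar surface had no bound state, this operator would satisfy a Hardy type inequality, and we construct a zero mode which violates it. For a locally deformed plane the argument is short. In general we must first show that the absence of bound states forces a smoothed version of the surface to have square integrable curvature. Here we use Pogorelov's method for stable minimal surfaces~\cite{P81,BC14}, and afterwards the conformal parametrization of M\"uller and \v Sver\'ak~\cite{MS95}.

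The paper is arranged as follows. Section~2 introduces the operators and identifies their essential spectrum. Section~3 treats $\delta$-interactions. In Section~4 we pass to the whole family and obtain the main result, Theorem~\ref{thm:main}. The construction of two auxiliary surfaces is deferred to an appendix.

\section{Quadratic forms and the essential spectrum}

In this section we fix the class of surfaces and couplings, locate the essential spectrum, and prepare a one-dimensional estimate.

Let $\Omega_\ri\subset\R^3$ be an open set with Lipschitz boundary $\Sigma$, outer unit normal $\nu$ and surface measure $\sigma$, and put $\Omega_\re=\R^3\setminus\overline{\Omega_\ri}$. We write $f=f_\ri\oplus f_\re$ for the corresponding splitting of a function, $B(x,r)$ for open balls, and $B_r=B(0,r)$. A norm without subscript is an $L^2$-norm. A statement holds \emph{far out} if it holds outside some ball, and $o(1)$ denotes a quantity which tends to zero at infinity. The following is assumed throughout.

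\begin{assumption}\label{as}
The surface $\Sigma$ is \emph{asymptotically planar}, that is,
\begin{enumerate}
\item[(a)] $\Sigma$ is homeomorphic to a closed surface, not necessarily connected, with one point removed;
\item[(b)] far out $\Sigma$ is of class $C^2$, and its principal curvatures tend to zero at infinity;
\item[(c)] for each $r>0$ there is $R$ such that $(x,t)\mapsto x+t\nu(x)$ is injective on $(\Sigma\setminus B_R)\times(-r,r)$.
\end{enumerate}
\end{assumption}

This is~\cite[Assumption~3.8]{ER16}, except that $\Sigma$ need not be parametrized by $\R^2$. Conditions (b) and (c) imply that, for fixed $r$ and $x\in\Sigma$ far out, $\Sigma$ coincides in $B(x,r)$ with a single graph over $T_x\Sigma$ whose $C^2$-norm is $o(1)$. In particular, $\Sigma$ is uniformly Lipschitz.

Fix constants $\alpha,\beta\ge0$ with $\alpha+\beta>0$ and $\gamma\in\C$, and let $\cA=\bigl(\begin{smallmatrix}\alpha&\gamma\\-\bar\gamma&\beta\end{smallmatrix}\bigr)$. If $\beta>0$, we define on $\cV=\C^2$ the Hermitian form
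\[
 \Theta_\cA[c]=\frac\alpha4|c_\ri+c_\re|^2+\frac1\beta\bigl|(1+\tfrac{\bar\gamma}2)c_\ri-(1-\tfrac{\bar\gamma}2)c_\re\bigr|^2,\qquad c=(c_\ri,c_\re).
\]
If $\beta=0$, we omit the second term and let $\cV$ be the line $(1+\frac{\bar\gamma}2)c_\ri=(1-\frac{\bar\gamma}2)c_\re$. The form
\[
 h_\cA[f]=\int_{\Omega_\ri}|\nabla f_\ri|^2dx+\int_{\Omega_\re}|\nabla f_\re|^2dx-\int_\Sigma\Theta_\cA[(f_\ri,f_\re)]\,d\sigma
\]
is defined for all $f\in H^1(\Omega_\ri)\oplus H^1(\Omega_\re)$ whose pair of traces lies in $\cV$ almost everywhere. It is closed and semibounded~\cite[Lemma~2.2]{ER16}, and $-\Delta_\cA$ denotes the associated selfadjoint operator in $L^2(\R^3)$. For $\beta=\gamma=0$ this is the operator $-\Delta_{\delta,\alpha}$ with a $\delta$-interaction of strength $\alpha$, and $\alpha=\gamma=0$ gives the $\delta'$-interaction. We write $N(\cdot)$ for the total multiplicity of the eigenvalues below the essential spectrum. Finally, $\cA'$ is the matrix obtained from $\cA$ on replacing $\gamma$ by $-\gamma$. Passing from $\cA$ to $\cA'$ amounts to interchanging $\Omega_\ri$ and $\Omega_\re$.

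\begin{lemma}\label{lem:kappa}
The maximum $\kappa$ of $\Theta_\cA$ on the unit sphere of $\cV$ is
\[
 \kappa=\frac{2\alpha}{4+|\gamma|^2}\quad\text{if }\beta=0,\qquad
 \kappa=\frac{4+\det\cA+\sqrt{(4+\det\cA)^2-16\alpha\beta}}{4\beta}\quad\text{if }\beta>0.
\]
If $\Real\gamma=0$, some maximizer $c$ satisfies $|c_\ri|=|c_\re|$. If $\Real\gamma\ne0$, the maximizer is unique up to a phase and $|c_\ri|\ne|c_\re|$.
\end{lemma}

\begin{proof}
For $\beta=0$ the line $\cV$ is spanned by $(1-\frac{\bar\gamma}2,1+\frac{\bar\gamma}2)$, and the claims follow. For $\beta>0$ the matrix of $\Theta_\cA$ has trace $(4+\det\cA)/(2\beta)$ and determinant $\alpha/\beta$, which gives $\kappa$. If $\kappa'$ is its other eigenvalue, the difference of its diagonal entries is $2\Real\gamma/\beta=(\kappa-\kappa')(|c_\ri|^2-|c_\re|^2)$. Since every unit vector is a maximizer when $\kappa=\kappa'$, this proves the rest.
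\end{proof}

The threshold used in~\cite{ER16} is thus $m_\cA=-\kappa^2$.

\begin{theorem}\label{thm:ess}
We have $\sigma_{\rm ess}(-\Delta_\cA)=[m_\cA,\infty)$.
\end{theorem}

\begin{proof}
For a plane the spectrum is $[m_\cA,\infty)$ by separation of variables~\cite[Remark~3.10]{ER16}. In a ball of fixed radius centered far out on $\Sigma$, the surface is a graph $y_3=g(y')$. The map $y\mapsto(y',y_3-g(y'))$ flattens it, preserves volume, and changes the Dirichlet integral and the surface measure by factors $1+o(1)$.

Given $\eps>0$, take a locally finite smooth partition $\sum_k\chi_k^2=1$ with supports of uniformly bounded diameter and $\sum_k|\nabla\chi_k|^2\le\eps$. Then $h_\cA[f]\ge\sum_kh_\cA[\chi_kf]-\eps\|f\|^2$. By flattening, $h_\cA[\chi_kf]\ge(m_\cA-\eps)\|\chi_kf\|^2$ for all but finitely many $k$. By Rellich's theorem the same holds for the remaining $k$ if $f$ lies in a suitable subspace of finite codimension. Hence $\sigma_{\rm ess}(-\Delta_\cA)\subset[m_\cA-2\eps,\infty)$.

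Conversely, let $\lambda\ge m_\cA$. In the planar problem there is a normalized, compactly supported $f$ in the form domain such that $|h_\cA[f,v]-\lambda(f,v)|\le\eps\|v\|_{H^1\oplus H^1}$ for all $v$ in the form domain. Transplanted far out on $\Sigma$, it satisfies the same bound with $2\eps$. Letting $\eps\to0$ and choosing disjoint supports we obtain $\lambda\in\sigma_{\rm ess}(-\Delta_\cA)$ from the form version of Weyl's criterion.
\end{proof}

The next lemma will be applied on segments normal to a surface.

\begin{lemma}\label{lem:1d}
There are $\eps_0,C>0$ with the following property. Let $e^{-L}\le a\le\eps_0$, and let $J\in C^2[0,L]$ satisfy $|J-1|\le\eps_0$, $|J'|\le a$ and $|J''|\le a^2$. Then for $f\in H^1(0,L)$ and $p=f'+f$ we have $\|f-f(0)e^{-\tau}\|\le\|p\|$ and
\[
 \int_0^L(|f'|^2+|f|^2)J\,d\tau\ge\bigl(J(0)+\tfrac12J'(0)-Ca^2\bigr)|f(0)|^2+\tfrac18\|p\|^2 .
\]
\end{lemma}

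\begin{proof}
The function $r(\tau)=f(\tau)-f(0)e^{-\tau}=\int_0^\tau e^{t-\tau}p(t)\,dt$ satisfies $\|r\|\le\|p\|$ and $|r(L)|^2\le\frac12\|p\|^2$. Therefore $|f(L)|^2\le\frac34\|p\|^2+3a^2|f(0)|^2$. The integral to be estimated equals
\[
 \int_0^L|p|^2J\,d\tau+J(0)|f(0)|^2-J(L)|f(L)|^2+\int_0^LJ'|f|^2d\tau,
\]
and the last term is $(\frac12J'(0)+O(a^2))|f(0)|^2+O(a|f(0)|\|p\|+a\|p\|^2)$. For small $\eps_0$ the claim follows from Young's inequality.
\end{proof}

\section{Existence of bound states for $\delta$-interactions}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{thm:delta}
For every $\widetilde\alpha>0$ the following assertions hold.
\begin{enumerate}
\item[(i)] If $\Sigma$ is not a plane, then $N(-\Delta_{\delta,\widetilde\alpha})\ge1$.
\item[(ii)] If $N(-\Delta_{\delta,\widetilde\alpha})<\infty$, then
\begin{equation}\label{eq:ratio}
 \lim_{R\to\infty}\frac1{\pi R^2}\Bigl|\int_{\Sigma\cap B_R}\nu\,d\sigma\Bigr|=1 .
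\end{equation}
\end{enumerate}
\end{theorem}

By scaling we may take $\widetilde\alpha=2$, so that the essential spectrum starts at $-1$. The form of $-\Delta_{\delta,2}+1$ is
\[
 q[f]=\int_{\R^3}(|\nabla f|^2+|f|^2)\,dx-2\int_\Sigma|f|^2d\sigma,\qquad f\in H^1(\R^3),
\]
and we use the same notation for $\C^2$-valued functions. Assertion (i) says that $q\ge0$ only for a plane. We measure the local deviation of $\Sigma$ from a plane by
\[
 \theta_r(x)=\min_{|e|=1}\|\nu-e\|_{L^2(\Sigma\cap B(x,r))},\qquad x\in\R^3 .
\]
For fixed $r$ this function is bounded and tends to zero at infinity.

\subsection{A Dirac operator and the case of a locally deformed plane}

Let $\bs=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, let $\mu=-1$ in $\Omega_\ri$ and $\mu=1$ in $\Omega_\re$, and define on $\C^2$-valued functions
\[
 T=\bs\cdot\nabla+\mu .
\]
For $\phi\in H^1(\R^3;\C^2)$ we have $\|\bs\cdot\nabla\phi\|=\|\nabla\phi\|$, and the divergence theorem gives
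\[
 2\Real\int\mu\langle\bs\cdot\nabla\phi,\phi\rangle\,dx=\int\mu\Div\langle\bs\phi,\phi\rangle\,dx=-2\int_\Sigma\langle(\bs\cdot\nu)\phi,\phi\rangle\,d\sigma .
\]
Since $(\bs\cdot\nu)^2=1$, it follows that
\begin{equation}\label{eq:square}
 \|T\phi\|^2=q[\phi]+\int_\Sigma|(1-\bs\cdot\nu)\phi|^2d\sigma .
\end{equation}
For $0\ne v\in\C^2$ the vector $e_v=\langle\bs v,v\rangle/|v|^2\in\R^3$ has length one, and
\begin{equation}\label{eq:hopf}
 |(1-\bs\cdot\nu)v|^2=2|v|^2(1-\nu\cdot e_v)=|v|^2|\nu-e_v|^2 .
\end{equation}
We also use the bilinear form $v\wedge v'=v_1v_2'-v_2v_1'$. As $\tr\sigma_k=0$, we have $v\wedge\sigma_kv'=-\sigma_kv\wedge v'=v'\wedge\sigma_kv$. Hence
\begin{equation}\label{eq:sym}
 \int\psi\wedge T\phi\,dx=\int T\psi\wedge\phi\,dx,\qquad\psi\in H^1_{\rm loc},\ \phi\in C_0^\infty .
\end{equation}

\begin{lemma}\label{lem:hardy}
Suppose that $q\ge0$ and that $\Sigma$ is not a plane. For each $r>0$ there is $C_r$ such that the following holds.
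\begin{enumerate}
\item[(i)] For $\phi\in C_0^\infty(\R^3;\C^2)$ there are continuous functions $\phi_x$ on $B(x,r)$, $x\in\Z^3$, with
\begin{multline*}
 \sum_{x\in\Z^3}\Bigl(\theta_r(x)^2\sup|\phi_x|^2+\|\phi-\phi_x\|^2_{L^2(B(x,r))}\\
 +\|\phi-\phi_x\|^2_{L^2(\Sigma\cap B(x,r))}\Bigr)\le C_r\|T\phi\|^2 .
\end{multline*}
\item[(ii)] $\|\phi\|_{H^1(B_r)}\le C_r\|T\phi\|$ for all $\phi\in H^1(\R^3;\C^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $\Sigma$ is a Lipschitz graph $y_3=g(y')$, the measure $\sigma$ is the divergence of the bounded field $Y=(1+|\nabla g|^2)^{1/2}\mathbf 1_{\{y_3>g\}}(0,0,1)$. There the equation $-\Delta u+u=2u\sigma$ has the weak form
\[
 \int\bigl((\nabla u+2uY)\cdot\nabla f+(2Y\cdot\nabla u+u)f\bigr)dx=0 .
\]
By~\cite[Theorems~8.20 and~8.22]{GT}, its nonnegative solutions are continuous and satisfy Harnack's inequality, with constants independent of the location of the ball.

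We obtain a positive solution by the usual Allegretto--Piepenbrink argument. Let $u_k=(-\Delta_{\delta,2}+1+\frac1k)^{-1}f_k$, where $f_k\ge0$ is nonzero and supported outside $B_k$. Testing with the negative part of $u_k$ and using $q\ge0$ shows that $u_k\ge0$. By the inequalities of Harnack and Caccioppoli, a subsequence of $u_k/u_k(0)$ converges weakly in $H^1_{\rm loc}$ to a solution $u>0$ on $\R^3$. Testing its equation with $|\phi|^2/u$ gives $q[\phi]=\int u^2|\nabla(\phi/u)|^2dx$. By~\eqref{eq:square} the numbers
\[
 E_x=\int_{B(x,r)}u^2|\nabla(\phi/u)|^2dy+\int_{\Sigma\cap B(x,r)}|(1-\bs\cdot\nu)\phi|^2d\sigma
\]
therefore satisfy $\sum_xE_x\le C_r\|T\phi\|^2$.

Let $v_x$ be the mean of $\phi/u$ over $B(x,r)$ and put $\phi_x=uv_x$. On this ball $u$ is comparable to $u(x)$. Hence the Poincar\'e and trace inequalities bound the last two terms in (i) by $C_rE_x$. It follows that $\int_{\Sigma\cap B(x,r)}|(1-\bs\cdot\nu)\phi_x|^2d\sigma\le C_rE_x$, and~\eqref{eq:hopf} yields $\theta_r(x)^2u(x)^2|v_x|^2\le C_rE_x$. This proves (i).

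If $\theta_r(0)=0$ for all $r$, then $\nu$ is constant. As $\nabla\mu=2\nu\sigma$, the function $\mu$ is then a monotone function of one Cartesian coordinate, and $\Sigma$ is a plane. So $\theta_r(0)>0$ for large $r$, and (i) gives $\|\phi\|_{L^2(B_r)}\le C_r\|T\phi\|$. For a cutoff function $\chi$ we have $\|\nabla(\chi\phi)\|=\|\bs\cdot\nabla(\chi\phi)\|\le\|\chi T\phi\|+\|(|\chi|+|\nabla\chi|)\phi\|$. This proves (ii) on $C_0^\infty$, and by density on $H^1$.
\end{proof}

\begin{proposition}\label{prop:liouville}
Suppose that $q\ge0$ and that $\Sigma$ is not a plane. Let $\psi_0\in H^1_{\rm loc}(\R^3;\C^2)$ satisfy $\int_{B_R}|\psi_0|^2dx=O(R^2)$ as $R\to\infty$ and
\begin{equation}\label{eq:dual}
 \Bigl|\int T\psi_0\wedge\phi\,dx\Bigr|\le C\|T\phi\|,\qquad\phi\in C_0^\infty(\R^3;\C^2).
\end{equation}
Then $\psi_0\in L^2(\R^3;\C^2)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:dual} and the Riesz theorem there is $\psi_1\in L^2$ with $\int\psi_1\wedge T\phi\,dx=\int T\psi_0\wedge\phi\,dx$ for all $\phi\in C_0^\infty$. By~\eqref{eq:sym} the function $\psi=\psi_0-\psi_1$ solves $T\psi=0$ in the sense of distributions. Thus $\bs\cdot\nabla\psi\in L^2_{\rm loc}$, and so $\psi\in H^1_{\rm loc}$. Let $\chi_R$ be equal to $1$ in $B_R$, to $2-\log|x|/\log R$ in $B_{R^2}\setminus B_R$, and to $0$ elsewhere. Lemma~\ref{lem:hardy}\,(ii) and summation over dyadic shells give, for large $R$,
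\[
 \|\psi\|^2_{L^2(B_r)}\le C_r\|T(\chi_R\psi)\|^2=C_r\int|\nabla\chi_R|^2|\psi|^2dx\le\frac{C_r'}{\log R}.
\]
Hence $\psi=0$, that is, $\psi_0=\psi_1\in L^2$.
\end{proof}

\begin{remark}
This already proves Theorem~\ref{thm:delta}\,(i) when $\Omega_\ri$ agrees far out with $\{x_3<0\}$. Take $\psi_0=e^{-|x_3|}(1,0)^\top$. Then $T\psi_0=(\mu-\sgn x_3)\psi_0$ is bounded and compactly supported. If $q\ge0$ and $\Sigma$ is not a plane, \eqref{eq:dual} follows from Lemma~\ref{lem:hardy}\,(ii), although $\psi_0\notin L^2$.
\end{remark}

\subsection{Geometric consequences of a finite discrete spectrum}

Assumption~\ref{as} provides no rate of decay for the curvature. To construct $\psi_0$ in general we need such information, and we extract it from the spectrum. It is convenient to describe $\Sigma$ as a graph over a smoother surface.

\begin{definition}
A \emph{reference surface} is a smooth, connected, properly embedded surface $S\subset\R^3$, with unit normal $n$ and Weingarten map $W=dn$, together with a $C^1$-function $\eta$ defined far out on $S$, such that
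\begin{enumerate}
\item[(a)] $s\mapsto s+\eta(s)n(s)$ is a diffeomorphism between complements of compact subsets of $S$ and of $\Sigma$, and $n\cdot\nu>0$ at corresponding points;
\item[(b)] $|W|+|\eta|+|\nabla\eta|=o(1)$, and $\nabla W$ is bounded.
\end{enumerate}
\end{definition}

Here $|W|$ is the Hilbert--Schmidt norm. We put $H=\tr W$ and $K=\det W$, so that $H^2=|W|^2+2K$, and denote the area element of $S$ by $ds$. We use the coordinates
\[
 \Phi(s,t)=s+tn(s),\qquad\tau=t-\eta(s).
\]
Where $|t||W|<1$, the volume element is $J\,ds\,dt$ with $J=1+tH+t^2K$, and the gradient is $n\,\partial_t+(1+tW)^{-1}\nabla_s$, with $\nabla_s$ taken at fixed $t$. On $\Sigma$ we have $d\sigma=j\,ds$ with $j=J(s,\eta)(1+|(1+\eta W)^{-1}\nabla\eta|^2)^{1/2}$. In particular,
\begin{equation}\label{eq:j}
 2j=2J(s,\eta)+(1+o(1))|\nabla\eta|^2,\qquad|\nu-n|=(1+o(1))|\nabla\eta| .
\end{equation}

\begin{proposition}\label{prop:ref}
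There are reference surfaces $S_0$ and $S_1$ such that, far out,
\begin{align}
 |W(s)|+|n(s)-e|&\le C\|\nu-e\|_{L^2(\Sigma\cap B(s,1))}&&\text{on $S_0$, for all unit vectors $e$},\label{eq:S0}\\
 H&=(1+o(1))\eta+O(e^{-|s|})&&\text{on }S_1.\label{eq:S1}
\end{align}
\end{proposition}

The proof is given in Appendix~\ref{app}. For $x\in\Z^3$ far out, \eqref{eq:j} and~\eqref{eq:S0} imply
\begin{equation}\label{eq:local}
 \sup_{s\in S_0\cap B(x,1)}\theta_3(s)^2+\int_{S_0\cap B(x,1)}(|W|^2+|\nabla\eta|^2)\,ds\le C\theta_6(x)^2 .
\end{equation}
Note that the balls $B(x,1)$, $x\in\Z^3$, cover $\R^3$. From now on $\chi:[0,\infty)\to[0,1]$ is a fixed smooth function with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[\frac34,\infty)$.

\begin{proposition}\label{prop:L2}
If $N(-\Delta_{\delta,2})<\infty$, then $\sum_{x\in\Z^3}\theta_6(x)^2<\infty$. Consequently $\theta_3$, $W$ and $\nabla\eta$ are square integrable far out on $S_0$.
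\end{proposition}

\begin{proof}
The form $q$ is nonnegative on functions supported outside some ball, since otherwise it would be negative on infinitely many functions with disjoint compact supports. We work on $S=S_1$ and put $\omega^2=|W|^2+|\nabla\eta|^2$ and $\varrho=|W|+4|s|^{-2}$. For a real Lipschitz function $g$ with compact support far out on $S$ let
\[
 f(s,t)=g(s)\,\chi(t^2\varrho(s))\,e^{-|\tau|}\bigl(1-\tfrac12\eta(s)\tau\bigr).
\]
In view of~\eqref{eq:S1}, the last factor is a variant of the mean curvature correction used for quantum layers in~\cite{DEK01}.

On the support of $f$ we have $|t|\le|s|/2$ and $|t||W|\le|W|^{1/2}=o(1)$. So $\Phi$ is a local diffeomorphism there, but it need not be injective. We therefore set
\[
 F(x)=\Bigl(\sum_{\Phi(s,t)=x}f(s,t)^2\Bigr)^{1/2}.
\]
Locally $F$ is the Euclidean norm of a finite vector of Lipschitz functions. Hence it is Lipschitz, and $|\nabla F|^2$ is at most the sum of $|\nabla f|^2$ over the preimages. Moreover, $F$ has compact support far out and $F(s+\eta n)\ge|g(s)|$. An integration by parts gives
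\[
 \int_\R(|\partial_tf|^2+f^2)J\,dt=2J(s,\eta)g^2+\int_\R\bigl(|\partial_tf+f\sgn\tau|^2J+f^2\sgn\tau\,\partial_tJ\bigr)dt .
\]
Together with the area formula and~\eqref{eq:j} this yields
\begin{multline}\label{eq:qF}
 0\le q[F]\le\int_S\Bigl\{(1+o(1))\int_\R\bigl(|\partial_tf+f\sgn\tau|^2+|\nabla_sf|^2\bigr)dt\\
 +\int_\R f^2(H+2tK)\sgn\tau\,dt-(1+o(1))|\nabla\eta|^2g^2\Bigr\}ds .
\end{multline}

The factor $\chi(t^2\varrho)$ equals $1$ for $t^2\le1/(2\varrho)$, and its derivatives are $O(1+t^2)$ because $\nabla W$ is bounded. Owing to the exponential decay in $\tau$, omitting this factor changes the inner integrals by $O(\varrho^3)(g^2+|\nabla g|^2)$, and $\varrho^3=o(1)\omega^2+O(|s|^{-6})$. Without the factor we have
\begin{align*}
 \partial_tf+f\sgn\tau&=-\tfrac12\eta g\,e^{-|\tau|},\\
 \nabla_sf&=e^{-|\tau|}\Bigl((1-\tfrac12\eta\tau)\nabla g+\bigl(\sgn\tau-\tfrac12\tau+\tfrac12\eta(1-|\tau|)\bigr)g\nabla\eta\Bigr).
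\end{align*}
The integrals of $1$, $|\tau|$ and $\tau^2$ against $e^{-2|\tau|}d\tau$ are $1$, $\frac12$ and $\frac12$, and odd functions integrate to zero. Thus
\begin{align*}
 \int_\R|\partial_tf+f\sgn\tau|^2dt&=\tfrac14\eta^2g^2,\\
 \int_\R|\nabla_sf|^2dt&\le(1+o(1))|\nabla g|^2+(\tfrac58+o(1))|\nabla\eta|^2g^2,\\
 \int_\R f^2(H+2tK)\sgn\tau\,dt&=\bigl(K-\tfrac12\eta H+O(\eta^2|K|)\bigr)g^2 .
\end{align*}
By~\eqref{eq:S1} we have $\frac14(1+o(1))\eta^2-\frac12\eta H=-\frac14H^2+o(1)\omega^2+O(e^{-|s|})$. Also $K-\frac14H^2\le K-\frac18H^2=\frac34K-\frac18|W|^2$. If $g$ is supported sufficiently far out, \eqref{eq:qF} therefore implies
\begin{equation}\label{eq:stab}
 \frac1{10}\int_S\omega^2g^2ds\le\frac34\int_S\bigl(2|\nabla g|^2+Kg^2\bigr)ds+C\int_S|s|^{-6}g^2ds .
\end{equation}

We now use Pogorelov's inequality in the form given in~\cite[Lemma~2.3]{BC14}. On a complete, connected, orientable, noncompact surface, the functions $g_R=(1-\operatorname{dist}_S(\cdot,s_0)/R)_+$ satisfy
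\[
 \int_S\bigl(2|\nabla g_R|^2+Kg_R^2\bigr)ds\le2\pi .
\]
Insert into~\eqref{eq:stab} the product of $g_R$ with a fixed cutoff function which vanishes on a large compact set and equals $1$ far out. The cutoff changes the last displayed integral by an amount bounded independently of $R$. Furthermore, $|s|^{-6}$ is integrable far out, because the area of $S$ in unit balls is uniformly bounded. Letting $R\to\infty$ we conclude that $\omega$ is square integrable far out on $S_1$.

Finally, \eqref{eq:j} and the Poincar\'e inequality for $n$ on an almost flat disc give $\theta_6(x)^2\le C\int_{S_1\cap B(x,30)}\omega^2ds$ far out. Summing over $x$ proves the first claim, and the second follows from~\eqref{eq:local}.
\end{proof}

For the rest of this section $S=S_0$.

\begin{proposition}\label{prop:conf}
If $N(-\Delta_{\delta,2})<\infty$, then~\eqref{eq:ratio} holds. Moreover, the complement of a compact subset of $S$ has a conformal parametrization $X$ by $\{z\in\C:|z|>R_0\}$, positively oriented with respect to $n$ and with metric $e^{2w}|dz|^2$, such that
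\[
 w=o(1),\qquad|X(z)|=(1+o(1))|z|,\qquad D^2X\in L^2,
\]
and $|X(z)-X(z')|\ge\frac12|z-z'|$ for all $z,z'$.
\end{proposition}

\begin{proof}
The surface $S$ is complete, has one end, and $W\in L^2(S)$. By the theorems of Huber~\cite{H57} and of M\"uller and \v Sver\'ak~\cite[Section~4.2]{MS95}, an end of such a surface has a conformal parametrization $X$ by the exterior of a disc, and there are an integer $l\ge0$ and $\lambda\in\R$ with
\[
 w(z)-l\log|z|\to\lambda,\qquad|X(z)|/|z|^{l+1}\to e^\lambda/(l+1)\qquad\text{as }z\to\infty .
\]
After a dilation, and a reflection if necessary, $\lambda=0$ and $X$ is positively oriented.

It follows that $S\cap B_R$ has area $(l+1+o(1))\pi R^2$, and that up to area $o(R^2)$ it is the image of $\{R_0<|z|<\rho\}$, where $\rho^{l+1}=(l+1)R$. Fix $\eps>0$. The part $|z|<\eps\rho$ has area $O(\eps^2R^2)$. On the annulus $\eps\rho<|z|<\rho$ the Dirichlet integral of $n$ tends to zero as $R\to\infty$, and by Poincar\'e's inequality so does the mean oscillation of $n$. Consequently,
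\[
 \frac1{\pi R^2}\Bigl|\int_{S\cap B_R}n\,ds\Bigr|\to l+1 .
\]
On the other hand, $S$ bounds a domain $G$. For each unit vector $e$ the divergence theorem gives $|\int_{S\cap B_R}n\cdot e\,ds|=|\int_{G\cap\partial B_R}e\cdot x/R|\le\pi R^2$. Hence $l=0$. Since $\eta$, $j-1$ and $\nu-n$ are $o(1)$, we also obtain~\eqref{eq:ratio}.

Increase $R_0$ so that $X$ is smooth up to the boundary. Then $w$ is bounded and $-\Delta w=Ke^{2w}\in L^1$. Testing this equation with $w\chi(|z|/R)^2$ and letting $R\to\infty$ shows that $\nabla w\in L^2$. Thus $|D^2X|\le C(|\nabla w|+|W|)\in L^2$.

Suppose that the last claim fails however large $R_0$ is, along pairs $z_k,z_k'\to\infty$. Extend $X$ to a Lipschitz map on $\C$ and put
\[
 X_k(y)=\frac{X(z_k+(z_k'-z_k)y)-X(z_k)}{|z_k'-z_k|} .
\]
Along a subsequence $X_k\to X_\infty$ locally uniformly, and $z_k/(z_k-z_k')\to y_\infty\in\C\cup\{\infty\}$. On compact subsets of $\C\setminus\{y_\infty\}$ we have $z_k+(z_k'-z_k)y\to\infty$ uniformly. There $D^2X_k\to0$ in $L^2$, and the conformal factor of $X_k$ tends to $1$. So $X_\infty$ is a linear isometry, which contradicts $|X_k(1)|<\frac12$.
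\end{proof}

In particular, Theorem~\ref{thm:delta}\,(ii) is proved.

\subsection{The case of a general asymptotically planar surface}

In this subsection we suppose that $q\ge0$ and that $\Sigma$ is not a plane, and we derive a contradiction. Propositions~\ref{prop:L2} and~\ref{prop:conf} apply, and we identify $z$ with $s=X(z)$.

We first choose a tube around the end of $S$. Let $\theta(z)=\theta_3(X(z))$ for $|z|>R_0$ and $\theta(z)=1$ otherwise, and define
\[
 b(z)^2=\int_\C\frac{\theta(y)^2}{(1+|z-y|)^8}\,dy,\qquad L=b^{-1/10},
\]
where $dy$ is planar Lebesgue measure. Since $\theta\in L^2(\C)$, we have $b\in L^2(\C)$ and $b=o(1)$. Moreover, far out,
\begin{equation}\label{eq:b}
 b(z')\le(1+|z-z'|)^4b(z),\qquad b(z)\ge C^{-1}|z|^{-4},\qquad|W|\le Cb .
\end{equation}
The last bound holds because~\eqref{eq:S0} gives $|W(z)|\le C\theta(y)$ for $|y-z|<1$. Hence $L\to\infty$, $L=O(|z|^{2/5})$ and $|\nabla L|\le L$. For a large $R_1$ put
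\[
 S'=\{|z|>R_1\},\qquad U=\{(s,t):s\in S',\ |\tau|<L(s)\}.
\]

\begin{lemma}\label{lem:tube}
If $R_1$ is large, then $\Phi$ is injective on $U$ and $\mu\circ\Phi=\sgn\tau$ there.
\end{lemma}

\begin{proof}
We claim that, for $s=X(z)$ far out and $|t|\le2L=2L(s)$, the unique point of $S$ nearest to $s+tn(s)$ is $s$. A competitor $s'\ne s$ satisfies $|s'-s|\le4L=o(|s|)$, so $s'=X(z')$ with $|z-z'|\le8L$. On this disc $|W|\le CL^4b(z)=CL^{-6}$ by~\eqref{eq:b}. Integrating along the segment from $z$ to $z'$ we get $|(s'-s)\cdot n(s)|\le CL^{-6}|z-z'|^2\le4CL^{-6}|s-s'|^2$. Therefore
\[
 |s+tn(s)-s'|^2\ge t^2+(1-16CL^{-5})|s-s'|^2>t^2,
\]
which proves the claim and the injectivity. If $\Phi(s,t)\in\Sigma$ with $(s,t)\in U$, then this point lies far out and equals $s'+\eta(s')n(s')$ for some $s'$. The claim forces $s'=s$ and $\tau=0$. So each normal segment meets $\Sigma$ exactly once, and it passes there from $\Omega_\ri$ to $\Omega_\re$.
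\end{proof}

We identify $U$ with $\Phi(U)$; note that $J=1+o(1)$ there. We fix a large $R_1$ and a smooth function $\chi_1$ which is supported in $S'$ and equals $1$ far out. For $\phi\in C_0^\infty(\R^3;\C^2)$ we write
\[
 \phi_\Sigma(s)=\phi(s+\eta(s)n(s)),\qquad p=\partial_t\phi+\phi\sgn\tau .
\]

\begin{lemma}\label{lem:weighted}
There is $C$ such that for all $\phi\in C_0^\infty(\R^3;\C^2)$
\[
 \int_U|p|^2ds\,dt+\int_{S'}(b^2+|\nabla\eta|^2)|\phi_\Sigma|^2ds\le C\|T\phi\|^2 .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:hardy}\,(i) with $r=6$, and write $\phi=\phi_x+(\phi-\phi_x)$ over $S'\cap B(x,1)$. Using~\eqref{eq:local} for the first summand, and the boundedness of $\theta$ and $\nabla\eta$ for the second, we obtain
\begin{equation}\label{eq:w1}
 \int_{S'}\Bigl(|\nabla\eta|^2|\phi_\Sigma|^2+\theta^2\int_{-1}^1|\phi|^2dt\Bigr)ds\le C\|T\phi\|^2 .
\end{equation}

Next apply Lemma~\ref{lem:1d}, with $a=Cb(s)$, to both halves of each normal segment of $U$. The two terms containing $J'(0)$ cancel, and with~\eqref{eq:j} we find
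\[
 \int_{|\tau|<L}(|\partial_t\phi|^2+|\phi|^2)J\,dt-2j|\phi_\Sigma|^2\ge\frac18\int_{|\tau|<L}|p|^2dt-C(b^2+|\nabla\eta|^2)|\phi_\Sigma|^2 .
\]
We integrate this over $S'$. The part of $\Sigma$ outside $U$ is bounded, so the integral of $|\phi|^2$ over it is at most $C\|T\phi\|^2$ by Lemma~\ref{lem:hardy}\,(ii). Since $q[\phi]\le\|T\phi\|^2$, we conclude with~\eqref{eq:w1} that
\begin{equation}\label{eq:w2}
 I:=\int_U(|p|^2+|\nabla_s\phi|^2)\,ds\,dt\le C\|T\phi\|^2+C\int_{S'}b^2|\phi_\Sigma|^2ds .
\end{equation}

It remains to absorb the last term. For $f\in C_0^\infty(\C;\C^2)$ we have $|f(y+v)|^2\le2|f(y)|^2+2|v|^2\int_0^1|\nabla f(y+\lambda v)|^2d\lambda$. Multiplying by $(1+|v|)^{-8}\theta(y)^2$ and integrating over $y$ and $v$ gives
\[
 \int_\C b^2|f|^2\le C\int_\C\theta^2|f|^2+\int_\C\rho|\nabla f|^2,\qquad
 \rho(z)=2\int_\C\int_0^1\frac{|v|^2\theta(z-\lambda v)^2}{(1+|v|)^8}\,d\lambda\,dv .
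\]
The function $\rho$ is bounded, and $\rho=o(1)$ by dominated convergence. We take $f=\chi_1\phi(\Phi(\cdot,t))$, integrate over $|t|<1$, and use $|\phi_\Sigma|^2\le C\int_{-1}^1(|\phi|^2+|p|^2)dt$. By~\eqref{eq:w1}, and by Lemma~\ref{lem:hardy}\,(ii) on bounded sets, we get for every $\eps>0$
\begin{align*}
 \int_{S'}b^2|\phi_\Sigma|^2ds&\le C\|T\phi\|^2+C\int_{S'}\int_{-1}^1(\rho+b^2)(|p|^2+|\nabla_s\phi|^2)\,dt\,ds\\
 &\le C_\eps\|T\phi\|^2+\eps I .
\end{align*}
For small $\eps$ this estimate, \eqref{eq:w1} and~\eqref{eq:w2} prove the lemma.
\end{proof}

We now construct a substitute for the constant spinor $(1,0)^\top$ of the planar case. For $\xi:S'\to\C^2$ let $\cD\xi=\sum_{k=1}^2(\bs\cdot e_k)\partial_{e_k}\xi$, where $e_1,e_2$ is an orthonormal tangent frame.

\begin{lemma}\label{lem:spinor}
There is a smooth $\xi:S'\to\C^2$ with
\[
 (\bs\cdot n)\xi=\xi,\qquad|\xi|^2=e^{-w},\qquad\nabla\xi\in L^2(S'),\qquad\xi\wedge\cD\xi=0 .
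\]
\end{lemma}

\begin{proof}
Put $e_k=e^{-w}\partial_kX$. The frame $(e_1,e_2,n)$ is a map $S'\to SO(3)$ whose derivative is $O(|D^2X|)$. As $D^2X\in L^2$, the image of a suitable large circle $|z|=\mathrm{const}$ is an arbitrarily short loop, and hence contractible. So the frame lifts to a map $Q:S'\to SU(2)$ with $Q\sigma_kQ^{-1}=\bs\cdot e_k$ for $k=1,2$ and $Q\sigma_3Q^{-1}=\bs\cdot n$. The function $\xi=e^{-w/2}Q(1,0)^\top$ has the first three properties.

For $v=(1,0)^\top$ we have $v\wedge\bs v=(1,i,0)$. Since $\det Q=1$, it follows that $\xi\wedge\bs\xi=e^{-w}(e_1+ie_2)$. This is the surface gradient of the harmonic function $z$. By the symmetry of $v\wedge\sigma_kv'$ we obtain $2\,\xi\wedge\cD\xi=\Div_S(\xi\wedge\bs\xi)=\Delta_Sz=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}\,(i)]
Define
\[
 \psi_0=\chi_1(s)\,\chi(|\tau|/L(s))\,e^{-|\tau|}\xi(s)\quad\text{in }U,\qquad\psi_0=0\quad\text{elsewhere}.
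\]
This function is locally Lipschitz. Since $w=o(1)$ and $|\Phi(s,t)|=(1+o(1))|z|$ on $U$, we have $\int_{B_R}|\psi_0|^2dx=O(R^2)$ and $\psi_0\notin L^2$. To contradict Proposition~\ref{prop:liouville} it suffices to verify~\eqref{eq:dual}.

Let $\Lambda=b+|\nabla\eta|+|\nabla\xi|$, which belongs to $L^2(S')$. By Lemmas~\ref{lem:tube} and~\ref{lem:spinor}, the operator $(\bs\cdot n)\partial_t+\mu$ annihilates $e^{-|\tau|}\xi$. Therefore
\begin{equation}\label{eq:Tpsi}
 T\psi_0=e^{-|\tau|}\bigl(\cD\xi+\sgn\tau\,(\bs\cdot\nabla\eta)\xi\bigr)+O\bigl(b\Lambda e^{-|\tau|/2}\bigr)\qquad\text{in }U .
\end{equation}
The remainder has three sources. First, $(1+tW)^{-1}-1=O((1+|\tau|)b)$. Second, $\chi(|\tau|/L)$ has bounded derivatives and differs from $1$ only where $|\tau|\ge L/2$, and there $e^{-|\tau|/2}\le Cb^2$. Third, $\chi_1\ne1$ only on a bounded set, on which $b$ has a positive lower bound.

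From~\eqref{eq:Tpsi} we see that $\|T\psi_0\|\le C\|\Lambda\|$. Furthermore, $\cD\xi\wedge\xi=0$, the second term in~\eqref{eq:Tpsi} is odd in $\tau$, and $J=1+O((1+|\tau|)b)$. Hence
\begin{equation}\label{eq:cancel}
 \Bigl|\int_{|\tau|<L}(T\psi_0\wedge\xi)\,e^{-|\tau|}J\,dt\Bigr|\le Cb\Lambda .
\end{equation}

Let $\phi\in C_0^\infty(\R^3;\C^2)$. The matrix $\frac12(1+\bs\cdot n)$ is the orthogonal projection onto $\C\xi$, so $\frac12(1+\bs\cdot n)\phi_\Sigma=g\xi$ with a scalar function $g$ satisfying $|g|\le C|\phi_\Sigma|$. In $U$ we write
\[
 \phi=e^{-|\tau|}g\xi+r,\qquad r=\bigl(\phi-e^{-|\tau|}\phi_\Sigma\bigr)+\tfrac12e^{-|\tau|}(1-\bs\cdot n)\phi_\Sigma .
\]
By~\eqref{eq:j} we have $|(1-\bs\cdot n)\phi_\Sigma|\le|(1-\bs\cdot\nu)\phi_\Sigma|+C|\nabla\eta||\phi_\Sigma|$. The first estimate of Lemma~\ref{lem:1d}, the identity~\eqref{eq:square} with $q\ge0$, and Lemma~\ref{lem:weighted} now give $\|r\|_{L^2(U)}\le C\|T\phi\|$. Using~\eqref{eq:cancel} and Lemma~\ref{lem:weighted} once more, we arrive at
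\[
 \Bigl|\int T\psi_0\wedge\phi\,dx\Bigr|\le C\|\Lambda\|_{L^2(S')}\bigl(\|b\phi_\Sigma\|_{L^2(S')}+\|r\|_{L^2(U)}\bigr)\le C\|T\phi\| .
\]
This is~\eqref{eq:dual}, and the proof is complete.
\end{proof}

\section{Operator inequalities and bound states of generalized interactions}

We now return to the full family of couplings. For constant coefficients, the following comparison contains those of~\cite[Theorems~4.2--4.4]{ER16}, in each of which one of $\alpha,\beta,\gamma$ vanishes. As there and in~\cite{BEL14a}, it is obtained by multiplying with a different constant on each side of $\Sigma$.

\begin{proposition}\label{prop:comp}
With $\kappa$ as in Lemma~\ref{lem:kappa},
\[
 N(-\Delta_{\delta,2\kappa})\le N(-\Delta_\cA)+N(-\Delta_{\cA'}).
\]
If $\Real\gamma=0$, there is a unitary operator $V$ with $V^*(-\Delta_\cA)V\le-\Delta_{\delta,2\kappa}$, and $N(-\Delta_{\delta,2\kappa})\le N(-\Delta_\cA)$.
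\end{proposition}

\begin{proof}
By Theorem~\ref{thm:ess}, all three operators have essential spectrum $[-\kappa^2,\infty)$. Let $c$ be a maximizer from Lemma~\ref{lem:kappa}, and put $Vg=\sqrt2(c_\ri g_\ri\oplus c_\re g_\re)$ and $V'g=\sqrt2(c_\re g_\ri\oplus c_\ri g_\re)$. For $g\in H^1(\R^3)$ we have $Vg\in\dom h_\cA$, $V'g\in\dom h_{\cA'}$, and
\[
 \tfrac12(h_\cA+\kappa^2)[Vg]+\tfrac12(h_{\cA'}+\kappa^2)[V'g]=\|\nabla g\|^2+\kappa^2\|g\|^2-2\kappa\int_\Sigma|g|^2d\sigma .
\]
The left-hand side is nonnegative on a subspace of codimension at most $N(-\Delta_\cA)+N(-\Delta_{\cA'})$, which proves the first claim. If $\Real\gamma=0$, we choose $|c_\ri|=|c_\re|$. Then $V$ is unitary and $h_\cA[Vg]=\|\nabla g\|^2-2\kappa\int_\Sigma|g|^2d\sigma$. The remaining claims follow from this and the min-max principle.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\alpha,\beta\ge0$ with $\alpha+\beta>0$, let $\gamma\in\C$, and let $\Sigma$ satisfy Assumption~\ref{as}. Then $\sigma_{\rm ess}(-\Delta_\cA)=[m_\cA,\infty)$, and the following assertions hold.
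\begin{enumerate}
\item[(i)] Let $\Real\gamma=0$. Then $N(-\Delta_\cA)\ge1$ unless $\Sigma$ is a plane, and $N(-\Delta_\cA)=\infty$ unless~\eqref{eq:ratio} holds.
\item[(ii)] For arbitrary $\gamma$, the conclusions of {\rm(i)} hold for at least one of the operators $-\Delta_\cA$ and $-\Delta_{\cA'}$.
\end{enumerate}
On the other hand, if $\Real\gamma\ne0$, there is a domain $\Omega_\ri$ bounded by a paraboloid, which satisfies Assumption~\ref{as}, such that $N(-\Delta_\cA)=0$.
\end{theorem}

\begin{proof}
Everything except the last statement follows from Theorems~\ref{thm:ess} and~\ref{thm:delta} and Proposition~\ref{prop:comp}. Let $\Real\gamma\ne0$. By scaling we may assume that $\kappa=1$. Interchanging the two sides if necessary, we may also assume that the maximizer in Lemma~\ref{lem:kappa} satisfies $|c_\re|>|c_\ri|$.

Let $\Omega_\ri=\{x_3>|x'|^2/(2R)\}$ with $R$ large. At $x\in\Sigma$ the eigenvalues of $d\nu$ are $k_1=(R^2+|x'|^2)^{-1/2}$ and $k_2=R^2k_1^3\le k_1$. The ball of radius $1/k_1$ about $x-\nu/k_1=(0,0,x_3+R)$ lies in the convex set $\Omega_\ri$. Hence the normal half-lines $\{x+t\nu:t>-1/k_1\}$ are pairwise disjoint. In particular, Assumption~\ref{as} holds.

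We apply Lemma~\ref{lem:1d} on both sides of $\Sigma$, with $L=k_1^{-1/2}$, $a=4k_1$ and $J=(1\pm\tau k_1)(1\pm\tau k_2)$, where the plus sign belongs to $\Omega_\re$. Writing $H=k_1+k_2$ and $F=(f_\ri,f_\re)\in\cV$ for the traces of $f\in\dom h_\cA$, we obtain
\[
 h_\cA[f]+\|f\|^2\ge\int_\Sigma\Bigl(|F|^2-\Theta_\cA[F]+\frac H2\bigl(|f_\re|^2-|f_\ri|^2\bigr)-CH^2|F|^2\Bigr)d\sigma .
\]
Decompose $F=\lambda c+F^\perp$ orthogonally. By Lemma~\ref{lem:kappa} there are $\eps,C'>0$, depending only on $\cA$, such that
\[
 |F|^2-\Theta_\cA[F]\ge\eps|F^\perp|^2,\qquad|f_\re|^2-|f_\ri|^2\ge\eps|\lambda|^2-C'|F^\perp|^2 .
\]
As $0<H\le2/R$, the integrand is nonnegative for large $R$. Thus $-\Delta_\cA\ge-1=m_\cA$.
\end{proof}

We close with two examples and a remark on the scope of the theorem.

\begin{example}
Let $\Sigma$ be the graph of a nonzero, compactly supported Lipschitz function on $\R^2$. For every $\alpha>0$ the $\delta$-interaction on $\Sigma$ has an eigenvalue below $-\alpha^2/4$. This answers the question left open in~\cite{EKL18}. Likewise, for every $\beta>0$ the $\delta'$-interaction has an eigenvalue below $-4/\beta^2$. The same is true for a plane with finitely many handles attached.
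\end{example}

\begin{example}
By the divergence theorem, \eqref{eq:ratio} means that the subsets $R^{-1}(\Omega_\ri\cap\partial B_R)$ of the unit sphere approach the family of hemispheres in measure. This fails for a paraboloid of revolution and for one sheet of a two-sheeted hyperboloid. It also fails if $\Sigma$ agrees far out with the cone over a simple closed spherical $C^2$-curve other than a great circle. On all these surfaces, every interaction in Theorem~\ref{thm:main}\,(i) has infinitely many bound states. This extends the statements on infinite discrete spectrum in~\cite{BEL14b} and~\cite[Example~4.6]{ER16}, as well as the one for $\delta$-interactions in~\cite{OP18}.
\end{example}

\begin{remark}
For $\Real\gamma\ne0$, the paraboloid in Theorem~\ref{thm:main} has no bound state in one orientation and, by assertion (ii), infinitely many in the other. It is not a local deformation of a plane. We do not decide here whether local deformations always bind in both orientations when $\Real\gamma\neq0$.
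\end{remark}

\appendix

\section{Proof of Proposition~\ref{prop:ref}}\label{app}

\emph{The surface $S_0$.} Let $k$ be a smooth radial function which is positive in $B_1$ and zero elsewhere, and let $F=k*\mu$. Then
\begin{equation}\label{eq:gradF}
 \nabla F(x)=2\int_\Sigma k(x-y)\nu(y)\,d\sigma(y).
\end{equation}
The zeros of $F$ lie within distance $1$ of $\Sigma$. For a plane, $F$ is an odd, nondecreasing function of the signed distance, with positive derivative at zero. On a ball of fixed radius about $y\in\Sigma$, the function $F$ differs by $o(1)$ in every $C^m$-norm from the corresponding function for the tangent plane at $y$. Hence, far out, $\{F=0\}$ is a smooth surface with normal $n=\nabla F/|\nabla F|$, its Weingarten map tends to zero together with all derivatives, and $\Sigma$ is a normal graph over it with $|\eta|+|\nabla\eta|=o(1)$.

Choose $\chi_2\in C_0^\infty(\R^3)$ equal to $1$ on a large ball, and a sufficiently small regular value $\eps$ of $F$. Then $\{F=\eps\chi_2\}$ is a smooth, properly embedded surface. By Assumption~\ref{as}\,(a) it has exactly one unbounded component, and this is the reference surface $S_0$.

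By~\eqref{eq:gradF}, far out $n(s)$ is the normalization of a weighted mean $\bar\nu$ of $\nu$ over $\Sigma\cap B(s,1)$, with uniformly bounded weight. Thus $|n(s)-e|\le2|\bar\nu-e|\le C\|\nu-e\|_{L^2(\Sigma\cap B(s,1))}$. For unit tangent vectors $v,v'$ at $s$ we have
\[
 Wv\cdot v'=\frac2{|\nabla F(s)|}\int_\Sigma\partial_vk(s-y)\,(\nu(y)-n(s))\cdot v'\,d\sigma(y).
\]
Since $|\nabla F|$ is bounded below far out on $S_0$, this proves~\eqref{eq:S0}.

\smallskip
\emph{The surface $S_1$.} Let $d$ be the signed distance from $\Sigma$, positive in $\Omega_\re$. Far out in the $1$-neighborhood of $\Sigma$ it is of class $C^2$ with $D^2d=o(1)$. Choose a smooth function $\widetilde d$ on $\R^3$ which satisfies $|D^m(\widetilde d-d)|\le e^{-|x|}$ there for $m\le2$. We solve the equation $H=-\widetilde d$ far out; it describes one step of the implicit scheme for mean curvature flow in~\cite{ATW93}.

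Let $\mathcal C^m$ be the space of those functions in $C^{m,1/2}(S_0)$ whose norms on unit discs tend to zero at infinity. The surface $S_0$ has bounded geometry and a tubular neighborhood of uniform width. By the maximum principle and the Schauder estimates, $1-\Delta:\mathcal C^2\to\mathcal C^0$ is an isomorphism, where $\Delta$ is the Laplace--Beltrami operator of $S_0$. For small $v\in\mathcal C^2$ let $\cH(v)$ be the trace of the Weingarten map of the normal graph $\{s+v(s)n(s)\}$, regarded as a function on $S_0$, and put
\[
 E(v)=\cH(v)+\widetilde d(s+vn)-(1-\Delta)v .
\]
The linearization of $\cH$ at $0$ is $-\Delta-|W|^2$, and $n\cdot\nabla\widetilde d(s+vn)=1+o(1)$ in local $C^1$-norms, uniformly for small $v$. Hence $E(0)\in\mathcal C^0$, and the derivative of $E$ at $v$, taken between the local H\"older spaces, has norm $O(\|v\|_{\mathcal C^2})+o(1)$.

Let $\chi_R$ be a smooth function with values in $[0,1]$ which vanishes in $B_R$ and equals $1$ outside $B_{R+1}$, with derivatives bounded independently of $R$. On a sufficiently small closed ball of $\mathcal C^2$, and for sufficiently large $R$, the map
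\[
 v\mapsto-(1-\Delta)^{-1}\bigl(\chi_RE(v)\bigr)
\]
is a contraction of the ball into itself. Its fixed point solves the uniformly elliptic quasilinear equation
\[
 (1-\chi_R)(1-\Delta)v+\chi_R\bigl(\cH(v)+\widetilde d(s+vn)\bigr)=0 .
\]
So $v$ is smooth. As $\widetilde d$ is bounded in $C^2$ near $S_0$, the Schauder estimates show that $v$ is bounded in $C^3$. Since $v\in\mathcal C^2$, its normal graph $S_1$ is a reference surface, and $H=-\widetilde d$ far out on $S_1$. Finally, let $\eta$ and $n$ now refer to $S_1$. From $d(s+\eta n)=0$ and $n\cdot\nabla d=1+o(1)$ we obtain $-d(s)=(1+o(1))\eta(s)$. This proves~\eqref{eq:S1}.\qed

\begin{thebibliography}{99}

\bibitem{ATW93} F.~Almgren, J.~E.~Taylor and L.~Wang, \emph{Curvature-driven flows: a variational approach}, SIAM J. Control Optim. 31 (1993), 387--438.

\bibitem{AF22} S.~Aoki and H.~Fukaya, \emph{Curved domain-wall fermions}, arXiv:2203.03782.

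\bibitem{BEL14a} J.~Behrndt, P.~Exner and V.~Lotoreichik, \emph{Schr\"odinger operators with $\delta$- and $\delta'$-interactions on Lipschitz surfaces and chromatic numbers of associated partitions}, Rev. Math. Phys. 26 (2014), 1450015.

\bibitem{BEL14b} J.~Behrndt, P.~Exner and V.~Lotoreichik, \emph{Schr\"odinger operators with $\delta$-interactions supported on conical surfaces}, J. Phys. A 47 (2014), 355202.

\bibitem{BC14} P.~B\'erard and P.~Castillon, \emph{Inverse spectral positivity for surfaces}, Rev. Mat. Iberoam. 30 (2014), 1237--1264; numbering as in arXiv:1111.5928.

\bibitem{DEK01} P.~Duclos, P.~Exner and D.~Krej\v ci\v r\'ik, \emph{Bound states in curved quantum layers}, Comm. Math. Phys. 223 (2001), 13--28.

\bibitem{E08} P.~Exner, \emph{Leaky quantum graphs: a review}, in: Analysis on Graphs and its Applications, Proc. Sympos. Pure Math. 77, Amer. Math. Soc., 2008, 523--564.

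\bibitem{EI01} P.~Exner and T.~Ichinose, \emph{Geometrically induced spectrum in curved leaky wires}, J. Phys. A 34 (2001), 1439--1450.

\bibitem{EK03} P.~Exner and S.~Kondej, \emph{Bound states due to a strong $\delta$ interaction supported by a curved surface}, J. Phys. A 36 (2003), 443--457.

\bibitem{EKL18} P.~Exner, S.~Kondej and V.~Lotoreichik, \emph{Asymptotics of the bound state induced by $\delta$-interaction supported on a weakly deformed plane}, J. Math. Phys. 59 (2018), 013501.

\bibitem{ER16} P.~Exner and J.~Rohleder, \emph{Generalized interactions supported on hypersurfaces}, J. Math. Phys. 57 (2016), 041507; numbering as in arXiv:1511.06903.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HLV26} M.~Holzmann, V.~Lotoreichik and M.~Vogel, \emph{On the discrete spectrum of Dirac operators with Lorentz-scalar $\delta$-shell interactions supported on unbounded curves}, arXiv:2608.30651.

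\bibitem{HOP18} M.~Holzmann, T.~Ourmi\`eres-Bonafos and K.~Pankrashkin, \emph{Dirac operators with Lorentz scalar shell interactions}, Rev. Math. Phys. 30 (2018), 1850013.

\bibitem{H57} A.~Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957), 13--72.

\bibitem{JR76} R.~Jackiw and C.~Rebbi, \emph{Solitons with fermion number $1/2$}, Phys. Rev. D 13 (1976), 3398--3409.

\bibitem{KK} D.~Krej\v ci\v r\'ik and J.~K\v r\'i\v z, \emph{Bound states in soft quantum layers}, arXiv:2205.04919.

\bibitem{MOP20} A.~Moroianu, T.~Ourmi\`eres-Bonafos and K.~Pankrashkin, \emph{Dirac operators on hypersurfaces as large mass limits}, Comm. Math. Phys. 374 (2020), 1963--2013.

\bibitem{MS95} S.~M\"uller and V.~\v Sver\'ak, \emph{On surfaces of finite total curvature}, J. Differential Geom. 42 (1995), 229--258.

\bibitem{OP18} T.~Ourmi\`eres-Bonafos and K.~Pankrashkin, \emph{Discrete spectrum of interactions concentrated near conical surfaces}, Appl. Anal. 97 (2018), 1628--1649.

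\bibitem{P81} A.~V.~Pogorelov, \emph{On the stability of minimal surfaces}, Soviet Math. Dokl. 24 (1981), 274--276.

\bibitem{W81} E.~Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981), 381--402.

\end{thebibliography}

\end{document}
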